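\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\slp}{sl}

\begin{document}

\title{The optimal Haagerup inequality for groups acting on $\At_2$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

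\begin{abstract}
We prove the optimal Haagerup inequality for groups acting freely on the vertices of a building of type $\At_2$ by type-rotating automorphisms, as conjectured by Ramagge, Robertson and Steger: convolution by a function $f$ supported on elements of shape $(m,n)$ has norm at most $\frac12(m+1)(n+1)(m+n+2)\|f\|_2$.
The inequality extends with its optimal constant to products of trees and $\At_2$-buildings.
We determine the degree of rapid decay of uniform lattices in such products, and we show that the local limit exponent of a symmetric finitely supported random walk never exceeds the exponent of the isotropic walks.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a convolution operator on a non-amenable group is in general very hard to compute.
For a free group, Haagerup \cite{Haa79} showed that a function $f$ supported on words of length $m$ satisfies $\|f\|_\op \leq (m+1)\|f\|_2$.
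Groups satisfying such an inequality with some polynomial in place of $m+1$ are said to have the property of rapid decay (RD), compare \cite{Jol90}.
This property is one of the inputs to Lafforgue's work on the Baum-Connes conjecture \cite{Laf02}, and Valette \cite{Val02} conjectured that it holds for uniform lattices of arbitrary rank.
The first irreducible examples of higher rank were groups acting on buildings of type $\At_2$, treated by Ramagge, Robertson and Steger \cite{RRS98}.
Their method was adapted to $\mathrm{SL}_3(\mathbb R)$ and $\mathrm{SL}_3(\C)$ in \cite{Laf00} and to products in \cite{Cha03}.
More recently, a subexponential bound in arbitrary rank was obtained in \cite{MTY26}, and the case of $\At_2$ was revisited by means of boundary representations in \cite{BN26}.

For finer questions, such as the asymptotics of matrix coefficients (compare \cite{BBP26}) or of return probabilities, one needs to know the correct polynomial.
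In an $\At_2$-building, the relative position of two vertices is described by a \emph{shape} $(m,n) \in \N^2$.
The inequality of \cite{RRS98} for a function $f$ supported on elements of shape $(m,n)$ reads
$$ \|f\|_\op \leq \tfrac12 (m+1)(n+1)(m+n+2)\, \sqrt{\max(m,n)+1}\; \|f\|_2, $$
and it is conjectured there that the optimal bound is obtained by omitting the square root.
The goal of this work is to prove this conjecture.

We work in the following more general setting.
An automorphism of an $\At_2$-building is called \emph{type-rotating} if it acts by a translation on the set $\Z/3$ of types of vertices.
By a tree we mean a tree without leaves, and all its automorphisms are considered type-rotating.

\begin{assumption}
\label{assMain}
Let $\Delta$ be a product of $n_1$ trees and $n_2$ buildings of type $\At_2$, which need be neither thick nor locally finite.
Let $\Gamma$ be a group acting on each factor by type-rotating automorphisms, such that the stabiliser of every vertex of $\Delta$ has order at most $M$.
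We fix a vertex $o$ of $\Delta$.
\end{assumption}

The shape $\sigma(x,y)$ of a pair of vertices of $\Delta$ is a dominant weight $\lambda$ of $\mathrm{SL}_2^{n_1} \times \mathrm{SL}_3^{n_2}$.
We denote by $d(\lambda)$ the dimension of the irreducible complex representation of highest weight $\lambda$.
In other words, $d(\lambda)$ is the product over all factors of
$$ d(m) = m+1, \qquad \text{respectively} \qquad d(m,n) = \tfrac12 (m+1)(n+1)(m+n+2). $$
We set $\Gamma_\lambda = \{ g \in \Gamma \colon \sigma(o,go) = \lambda \}$.

\begin{theorem}[compare Theorem \ref{thmHaagerup} and Proposition \ref{propOptimal}]
\label{thmIntroMain}
In the situation of Assumption \ref{assMain}, every $f \in \C[\Gamma]$ supported on $\Gamma_\lambda$ satisfies
$$ \|f\|_\op \leq \sqrt{M}\, d(\lambda)\, \|f\|_2. $$
For no $\lambda$ can $d(\lambda)$ be replaced by a smaller number that is independent of $\Delta$ and $\Gamma$.
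\end{theorem}

The case $n_1 = 0$, $n_2 = 1$ and $M = 1$ is the conjecture of \cite{RRS98}.
Note that $\Gamma$ is not required to act properly on the individual factors, so the theorem applies to irreducible lattices.

The \emph{degree of rapid decay} of a finitely generated group is the infimum of all $s$ for which there is a constant $C$ such that $\|f\|_\op \leq C(1+R)^s \|f\|_2$ for all $R$ and all $f$ supported in the word ball of radius $R$.
It equals $3/2$ for non-abelian free groups, compare \cite{Nic10}.
Let us set
$$ \nu = \tfrac32 n_1 + 4 n_2, $$
which is half the dimension of $\mathrm{SL}_2^{n_1} \times \mathrm{SL}_3^{n_2}$.

\begin{theorem}[compare Theorem \ref{thmDegree}]
Assume in addition that all factors of $\Delta$ are thick and locally finite, that the trees among them are regular, and that $\Gamma$ acts cocompactly.
Then the degree of rapid decay of $\Gamma$ is $\nu$, and the infimum is attained.
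\end{theorem}

For example, every lattice in $\mathrm{PGL}_3(\mathbb Q_p)$ has degree of rapid decay $4$.

Property RD is known to give polynomial lower bounds for return probabilities, compare \cite{CPS07}.
Combining Theorem \ref{thmIntroMain} with a localisation argument, we obtain the optimal exponent.

\begin{theorem}[compare Theorem \ref{thmReturn}]
In the situation of Assumption \ref{assMain}, let $\mu$ be a symmetric finitely supported probability measure on $\Gamma$ with spectral radius $\rho$.
There is a constant $c > 0$ such that
$$ \mu^{\ast 2N}(1) \geq c\, \rho^{2N} N^{-\nu} \qquad \text{for all } N \geq 1. $$
\end{theorem}

For isotropic walks on a thick locally finite $\At_2$-building, the return probability is asymptotic to a multiple of $\rho^{2N}N^{-4}$ by \cite{CW04}, so the exponent cannot be improved.
Our bound does not require isotropy.

The proof of Theorem \ref{thmIntroMain} uses the two geometric ideas of \cite{RRS98}.
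The first is that a triangle in an $\At_2$-building consists of a flat equilateral triangle with three tails.
This splits the convolution operator $K$ into $d(\lambda)$ pieces $K_c$.
The second is that two flat triangles on a common base agree along a strip and then form a rhombus, which is determined by its two acute vertices.
In \cite{RRS98} the pieces are estimated one at a time, and the sum over the possible widths of the strip is responsible for the square root.

We instead estimate the operator $\sum_c K_c^\ast K_c$ as a whole.
A rhombus of a given size arises from triangles of many different sizes, but these triangles use disjoint parts of the $\ell^2$-norm of $f$.
When the terms are sorted by the rhombus rather than by the triangle, we are again left with exactly $d(\lambda)$ operators.
Each of them has norm at most $M\|f\|_2^2$, compare Proposition \ref{propSquare}.

\begin{remark}
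The argument depends on the fact that the rhombus is determined by two of its vertices.
It does not apply to the other types of affine buildings, and we make no claim about them.
\end{remark}

\subsection*{Organisation}
Section \ref{secGeom} contains the geometric input.
We place one vertex of each triangle at infinity and prove the required statements directly from standard facts on buildings.
In Section \ref{secIneq}, we prove the square function estimate and deduce the Haagerup inequality.
In Section \ref{secAppl}, we show that the constant is optimal and give the applications to the degree of rapid decay and to random walks.

\subsection*{Notation}
We write $\N = \{0,1,2,\ldots\}$.
For $f \in \C[\Gamma]$ we denote by $\|f\|_\op$ its norm in the reduced $C^\ast$-algebra.
It is the norm of left convolution by $f$ on $\ell^2(\Gamma)$, and also the norm of right convolution by $f$.
We identify operators on $\ell^2$-spaces with their matrices.
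We use freely that the norm of a matrix with non-negative entries is monotone in the entries.

\section{Pairs of vertices and a chamber at infinity}
\label{secGeom}

In this section we describe the position of a pair of vertices relative to a chamber at infinity.
The results are variants of the description of triangles in \cite{RRS98}.
Chambers at infinity and the branching of singular segments are also used in \cite{BN26}.
We refer to \cite[Chapter 11]{AB08} for affine buildings and always use the complete system of apartments.

\subsection{Shapes}

Until Section \ref{subsecNormal}, $\Delta$ denotes a single building of type $\At_2$.
Let $P = \Z\omega_1 \oplus \Z\omega_2$ be the weight lattice of $\mathrm{SL}_3$, let $W$ be the Weyl group and let $P^+ = \N\omega_1 \oplus \N\omega_2$.
We write $(m,n) = m\omega_1 + n\omega_2$ and $(m,n)^\ast = (n,m)$.
The notation $\alpha \leq \beta$ always means $\beta - \alpha \in P^+$.
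The orbit $W\omega_1$ consists of
$$ \epsilon_1 = \omega_1, \qquad \epsilon_2 = \omega_2 - \omega_1, \qquad \epsilon_3 = -\omega_2. $$

A \emph{chart} is a simplicial identification of an apartment with the standard apartment with vertex set $P$, such that adding $\omega_1$ raises the type of a vertex by one.
The \emph{shape} $\sigma(x,y) \in P^+$ of a pair of vertices is the dominant element of $W(y-x)$, computed in any chart containing $x$ and $y$.
It is invariant under type-rotating automorphisms and satisfies $\sigma(y,x) = \sigma(x,y)^\ast$.
The sum $|\sigma(x,y)|$ of its coordinates is the distance of $x$ and $y$ in the $1$-skeleton.
Reversing the sign of the types interchanges $\omega_1$ and $\omega_2$.

The following lemma is well known.

\begin{lemma}
\label{lemFactor}
Let $\sigma(x,y) = \lambda$ and let $0 \leq \alpha \leq \lambda$.
There is a unique vertex $[x,y]_\alpha$ with
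$$ \sigma(x,[x,y]_\alpha) = \alpha \qquad \text{and} \qquad \sigma([x,y]_\alpha, y) = \lambda - \alpha. $$
\end{lemma}

\begin{proof}
We choose a chart with $y = x + \lambda$.
Then $z_0 = x + \alpha$ has the required property.
Let $z$ be any such vertex.
There is an edge path from $x$ to $z$ whose edges have shapes adding up to $\alpha$, and one from $z$ to $y$ whose edges have shapes adding up to $\lambda - \alpha$.

We apply the retraction onto our apartment centred at a chamber containing $z_0$.
It sends an edge of shape $\omega_i$ to a step in $W\omega_i$, and all the steps add up to $\lambda$.
Every element of $W\omega_i$ is obtained from $\omega_i$ by subtracting a sum of positive roots, so every such step is equal to $\omega_i$.
Hence, $z$ retracts to $z_0$.
As the retraction preserves distances from $z_0$, we find $z = z_0$.
\end{proof}

By uniqueness, the formation of $[x,y]_\alpha$ commutes with type-rotating automorphisms.
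In any chart with $y = x+\lambda$ we have $[x,y]_\alpha = x + \alpha$.
In particular,
\begin{equation}
\label{eqnAssoc}
[y,x]_{(\lambda - \alpha)^\ast} = [x,y]_\alpha \qquad \text{and} \qquad \big[[x,y]_\alpha, [x,y]_{\alpha'}\big]_\beta = [x,y]_{\alpha + \beta}
\end{equation}
whenever $0 \leq \alpha \leq \alpha + \beta \leq \alpha' \leq \lambda$.

\subsection{Shifts and slopes}

Let us fix a chamber at infinity $\xi$.
Recall that every vertex $x$ is the tip of a unique sector $Q(x)$ in the class $\xi$.
Every chamber lies in an apartment that has $\xi$ in its boundary, and such an apartment contains $Q(x)$ for each of its vertices $x$.
It admits a chart in which the vertices of $Q(x)$ are $x + P^+$.
We call such a chart \emph{adapted}.

For $\alpha \in P^+$, we denote by $S^\alpha x$ the vertex of $Q(x)$ with $\sigma(x,S^\alpha x) = \alpha$, and we set $S_i = S^{\omega_i}$.
In an adapted chart, $S^\alpha$ is the translation by $\alpha$.
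Hence, $S^\alpha S^\beta = S^{\alpha+\beta}$.

An \emph{arrow} is a pair of vertices $(x,y)$ of shape $\omega_1$.
In an adapted chart containing it, we have $y - x = \epsilon_i$ for some $i \in \{1,2,3\}$.
We call $\slp(x,y) = i$ the \emph{slope} of the arrow.
It does not depend on the chart, as
\begin{equation}
\label{eqnSlope}
\slp(x,y) = 1 \iff y = S_1x, \qquad \slp(x,y) = 2 \iff S_1y = S_2x, \qquad \slp(x,y) = 3 \iff x = S_2y.
\end{equation}
We also read off from the chart that
\begin{equation}
\label{eqnAdj}
\slp(x,y) \geq 2 \iff S_1y \text{ is adjacent to } x, \qquad \slp(x,y) \leq 2 \iff S_2x \text{ is adjacent to } y.
\end{equation}
Moreover, the three arrows in a chamber have pairwise different slopes.

\begin{lemma}
\label{lemMonotone}
Let $x$ and $y$ be vertices of $\Delta$.
\begin{enumerate}
\item If $\sigma(x,y) = 2\omega_1$ and $w = [x,y]_{\omega_1}$, then $\slp(x,w) \leq \slp(w,y)$.
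\item If $\sigma(x,y) = \omega_1 + \omega_2$, $w = [x,y]_{\omega_1}$ and $w' = [x,y]_{\omega_2}$, then $\slp(x,w) \leq \slp(w',y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertices $x$ and $y$ are not adjacent.
If $\slp(w,y) = 1$, then $S_1w = y$, and hence $\slp(x,w) = 1$ by \eqref{eqnAdj}.
If $\slp(x,w) = 3$, then $S_2w = x$, and hence $\slp(w,y) = 3$ by \eqref{eqnAdj}.
In all other cases $\slp(x,w) \leq 2 \leq \slp(w,y)$.

(2) The chambers $\{x,w,w'\}$ and $\{y,w,w'\}$ share the arrow $(w,w')$.
Therefore,
$$ \{\slp(x,w), \slp(w',x)\} = \{\slp(y,w), \slp(w',y)\}. $$
Assume that $\slp(x,w) \neq \slp(w',y)$.
Then $\slp(x,w) = \slp(y,w)$ and $\slp(w',x) = \slp(w',y)$.
As $x \neq y$, the first of these slopes is not $3$ and the second is not $1$ by \eqref{eqnSlope}.
Thus, $\slp(x,w) \leq 2 \leq \slp(w',y)$.
\end{proof}

The next statement does not involve $\xi$, so we are free to choose $\xi$ in its proof.

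\begin{lemma}
\label{lemRhombus}
Let $k \geq 1$ and $i \in \{1,2\}$.
Let $a$, $a'$ and $z$ be vertices with $\sigma(a,z) = \sigma(a',z) = k\omega_i$, such that $v = [a,z]_{(k-1)\omega_i}$ and $v' = [a',z]_{(k-1)\omega_i}$ are different.
Then $\sigma(a,a') = (k,k)$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $i = 1$.
The link of $z$ is a graph of girth $6$ in which every vertex has at least two neighbours.
Hence, there is a chamber $\{z,w,v'\}$ such that $w$ is not adjacent to $v$.
We choose an apartment containing this chamber and $a'$, with the chart in which $z = 0$, $w = \omega_1$ and $v' = \omega_2$.
As $\sigma(z,a') = k\omega_2$ and $[z,a']_{\omega_2} = v'$, we have $a' = k\omega_2$.

Let $\xi$ be the chamber at infinity for which this chart is adapted.
Then $a' = S_2^kz$, and $S_1z = w$ is not adjacent to $v$.
By \eqref{eqnAdj}, the arrow $(v,z)$ has slope $1$.
By Lemma \ref{lemMonotone} (1), all arrows on the segment from $a$ to $z$ then have slope $1$.
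Thus, $z = S_1^ka$ and $a' = S^{(k,k)}a$.
\end{proof}

\subsection{A normal form}
\label{subsecNormal}

We now return to a product $\Delta$ as in Assumption \ref{assMain}, and denote its set of vertices by $V$.
For a tree, we set $P = \Z$, $P^+ = \N$ and $m^\ast = m$.
The shape is then the distance, a chamber at infinity is an end, and $S^m$ moves a vertex $m$ steps towards this end.

We fix a chamber at infinity in every factor and define $P$, $P^+$, $\sigma$, $[x,y]_\alpha$ and $S^\alpha$ factor by factor.
Thus, $P = \Z^\ell$ with $\ell = n_1 + 2n_2$, and the sum of coordinates $|\sigma(x,y)|$ is a metric on $V$.
Note that the shifts $S^\alpha$ do not in general commute with $\Gamma$.

Let $\Kc \subseteq P^+$ be the set of weights whose component is zero for each tree and lies in $\N\omega_1 \cup \N\omega_2$ for each factor of type $\At_2$.
For $\lambda \in P^+$ we set
$$ \Bc(\lambda) = \{ (u,\kappa) \in P^+ \times \Kc \colon u + \kappa \leq \lambda \}. $$

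\begin{lemma}
\label{lemCount}
The set $\Bc(\lambda)$ has $d(\lambda)$ elements.
\end{lemma}

\begin{proof}
Both sides are multiplicative, and the case of a tree is clear.
For $\lambda = (m,n)$, the cardinality is
\[ \sum_{k=0}^m (m-k+1)(n+1) + \sum_{k=1}^n (m+1)(n-k+1) = \tfrac12 (m+1)(n+1)\big((m+2) + n\big). \qedhere \]
\end{proof}

\begin{definition}
A pair of vertices $(a,b)$ is \emph{level} if $\sigma(a,b) \in \Kc$ and
$$ S^{\kappa^\ast} a = S^{\kappa} [a,b]_{\kappa} \qquad \text{for all } 0 \leq \kappa \leq \sigma(a,b). $$
\end{definition}

In a factor of type $\At_2$, the segment from $a$ to $b$ is then the base of a flat equilateral triangle pointing towards the chamber at infinity.

\begin{proposition}
\label{propNormal}
Let $\sigma(x,y) = \lambda$.
There is an element $(u,\kappa) \in \Bc(\lambda)$ such that
$$ [x,y]_u = S^ux, \qquad [x,y]_{u+\kappa} = S^{(\lambda - u - \kappa)^\ast} y, $$
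and such that the pair $([x,y]_u, [x,y]_{u+\kappa})$ is level.
\end{proposition}

\begin{proof}
We may treat the factors separately.
In a tree, a geodesic first moves towards the end and then away from it, and we take $u$ to be the length of the first part.

Let us consider a factor of type $\At_2$.
We use induction on $|\lambda|$, the case $\lambda = 0$ being trivial.
Assume that $\omega_i \leq \lambda$ and $[x,y]_{\omega_i} = S_ix$ for some $i$.
Then the claim follows from the claim for $(S_ix,y)$ and \eqref{eqnAssoc}.
Similarly, if $\omega_i \leq \lambda^\ast$ and $[y,x]_{\omega_i} = S_iy$ for some $i$, it follows from the claim for $(x,S_iy)$.
We show that in the remaining case the pair $(x,y)$ is level, so that we can take $(u,\kappa) = (0,\lambda)$.

We write $\lambda = (m,n)$ and $x_{i,j} = [x,y]_{(i,j)}$.
If $m \geq 1$, we consider the sequence of arrows
$$ (x_{0,0},x_{1,0}),\ \ldots,\ (x_{m-1,0},x_{m,0}),\ (x_{m-1,1},x_{m,1}),\ \ldots,\ (x_{m-1,n},x_{m,n}). $$
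Their slopes are non-decreasing by Lemma \ref{lemMonotone}.
By assumption $x_{1,0} \neq S_1x$ and $x_{m-1,n} \neq S_2y$, so the first slope is not $1$ and the last is not $3$.
Hence, all these arrows have slope $2$.
If $n \geq 1$, the same argument for the pair $(y,x)$ shows that all the arrows
$$ (x_{m,n},x_{m,n-1}),\ \ldots,\ (x_{m,1},x_{m,0}),\ (x_{m-1,1},x_{m-1,0}),\ \ldots,\ (x_{0,1},x_{0,0}) $$
have slope $2$.

The arrows $(x_{0,0},x_{1,0})$ and $(x_{0,1},x_{0,0})$ lie in a common chamber and thus have different slopes.
It follows that $m = 0$ or $n = 0$.
If $n = 0$, we have $S_2x_{i,0} = S_1x_{i+1,0}$ for all $i < m$ by \eqref{eqnSlope}.
As $S_1$ and $S_2$ commute, this gives $S_2^ix = S_1^ix_{i,0}$ for all $i \leq m$.
If $m = 0$, we find in the same way that $S_1^jx = S_2^jx_{0,j}$ for all $j \leq n$.
In both cases $(x,y)$ is level.
\end{proof}

For every pair $(x,y)$ of shape $\lambda$ we choose one element $c(x,y) \in \Bc(\lambda)$ as in the proposition, and call it the \emph{class} of the pair.
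We need the following description of two pairs of the same class with a common endpoint.

\begin{proposition}
\label{propTwo}
Let $\sigma(x,y) = \sigma(x',y) = \lambda$ and assume that $c(x,y) = c(x',y)$.
There is an element $(u,\kappa) \in \Bc(\lambda)$ such that the vertices $a = S^ux$ and $a' = S^ux'$ satisfy
\begin{enumerate}
\item $\sigma(a,a') = \kappa + \kappa^\ast$,
\item $[a,a']_{\kappa} = [x,y]_{u+\kappa} = [x',y]_{u+\kappa}$, and
\item $[a,a']_{\kappa^\ast} = S^{u+\kappa^\ast}x = S^{u+\kappa^\ast}x'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(u,\kappa_0)$ be the common class and set $b = S^{(\lambda-u-\kappa_0)^\ast}y$.
By Proposition \ref{propNormal}, both $(a,b)$ and $(a',b)$ are level pairs of shape $\kappa_0$.
In each factor, the weights between $0$ and $\kappa_0$ are totally ordered.
Hence, there is a smallest $\kappa$ with $0 \leq \kappa \leq \kappa_0$ and $[a,b]_\kappa = [a',b]_\kappa$.
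We denote this common vertex by $z$.
Clearly, $(u,\kappa) \in \Bc(\lambda)$.

In a factor in which $\kappa$ vanishes, the components of $a$ and $a'$ agree.
In the other factors, Lemma \ref{lemRhombus} applies by the minimality of $\kappa$.
This shows (1).

As $\sigma(a,z) = \kappa$ and $\sigma(z,a') = \kappa^\ast$, Lemma \ref{lemFactor} gives $z = [a,a']_\kappa$.
On the other hand, $z = [x,y]_{u+\kappa} = [x',y]_{u+\kappa}$ by \eqref{eqnAssoc}.
This shows (2).

Since the two pairs are level, the vertex $p = S^\kappa z$ is equal to both $S^{\kappa^\ast}a$ and $S^{\kappa^\ast}a'$.
In particular, $\sigma(a,p) = \kappa^\ast$ and $\sigma(p,a') = \kappa$.
Thus, $p = [a,a']_{\kappa^\ast}$ by Lemma \ref{lemFactor}, which shows (3).
\end{proof}

\section{The Haagerup inequality}
\label{secIneq}

We decompose a convolution operator according to the classes of the previous section and bound the associated square function.
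Throughout this section we are in the situation of Assumption \ref{assMain}, and we write $\bar g = go$ for $g \in \Gamma$.

\subsection{A square function estimate}

Let us fix $\lambda \in P^+$ and a non-negative function $f \in \C[\Gamma]$ supported on $\Gamma_\lambda$.
Let $K$ be the operator $\eta \mapsto \eta \ast f$ on $\ell^2(\Gamma)$.
Note that $f(g^{-1}\gamma) \neq 0$ implies $\sigma(\bar g, \bar\gamma) = \lambda$.
Hence, $K = \sum_{c \in \Bc(\lambda)} K_c$, where
$$ (K_c\eta)(\gamma) = \sum_{\substack{g \in \Gamma,\ \sigma(\bar g,\bar\gamma) = \lambda \\ c(\bar g,\bar\gamma) = c}} \eta(g) f(g^{-1}\gamma). $$

\begin{proposition}
\label{propSquare}
We have
$$ \Big\| \sum_{c \in \Bc(\lambda)} K_c^\ast K_c \Big\| \leq M\, d(\lambda)\, \|f\|_2^2. $$
\end{proposition}

For the proof, we attach a matrix $H_\tau$ to every $\tau = (u,\kappa) \in \Bc(\lambda)$.
For $g \in \Gamma$ and $z \in V$, let
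$$ w_\tau(g,z) = \sum_{\substack{\gamma \in \Gamma,\ \sigma(\bar g,\bar\gamma) = \lambda \\ [\bar g,\bar\gamma]_{u+\kappa} = z}} f(g^{-1}\gamma)^2. $$
This function does not involve the chambers at infinity, and it satisfies $w_\tau(g,z) = w_\tau(1,g^{-1}z)$.
As the fibres of $g \mapsto g^{-1}z$ have at most $M$ elements, we obtain
\begin{equation}
\label{eqnMass}
\sum_{z \in V} w_\tau(1,z) = \|f\|_2^2 \qquad \text{and} \qquad \sum_{g \in \Gamma} w_\tau(g,z) \leq M \|f\|_2^2 \quad \text{for all } z \in V.
\end{equation}

Let $E_\tau$ be the set of pairs $(g,g') \in \Gamma^2$ for which the vertices $a = S^u\bar g$ and $a' = S^u\bar g'$ have the following properties:
\begin{itemize}
\item $\sigma(a,a') = \kappa + \kappa^\ast$,
\item the vertex $z_\tau(g,g') = [a,a']_\kappa$ satisfies $\sigma(\bar g, z_\tau(g,g')) = \sigma(\bar g', z_\tau(g,g')) = u + \kappa$, and
\item $[a,a']_{\kappa^\ast} = S^{u+\kappa^\ast}\bar g = S^{u+\kappa^\ast}\bar g'$.
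\end{itemize}
For $(g,g') \in E_\tau$ and $z = z_\tau(g,g')$ we set
$$ H_\tau(g,g') = w_\tau(g,z)^{1/2}\, w_\tau(g',z)^{1/2}, $$
and we set $H_\tau(g,g') = 0$ outside of $E_\tau$.

\begin{lemma}
\label{lemDominate}
The matrix $\sum_c K_c^\ast K_c$ is entrywise at most $\sum_{\tau \in \Bc(\lambda)} H_\tau$.
\end{lemma}

\begin{proof}
Let us fix $g,g' \in \Gamma$.
The corresponding entry of $\sum_c K_c^\ast K_c$ is the sum of $f(g^{-1}\gamma) f(g'^{-1}\gamma)$ over all $\gamma$ such that $(\bar g,\bar\gamma)$ and $(\bar g',\bar\gamma)$ have shape $\lambda$ and the same class.
For every such $\gamma$, Proposition \ref{propTwo} provides an element $\tau = (u,\kappa) \in \Bc(\lambda)$ such that $(g,g') \in E_\tau$ and
\begin{equation}
\label{eqnThroughZ}
[\bar g,\bar\gamma]_{u+\kappa} = [\bar g',\bar\gamma]_{u+\kappa} = z_\tau(g,g').
\end{equation}
The vertex $z_\tau(g,g')$ does not depend on $\gamma$.
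For fixed $\tau$, the sum of $f(g^{-1}\gamma) f(g'^{-1}\gamma)$ over all $\gamma$ satisfying \eqref{eqnThroughZ} is therefore at most $H_\tau(g,g')$ by the Cauchy-Schwarz inequality.
\end{proof}

Note that the last sum collects terms from all classes $(u,\kappa_0)$ with $\kappa_0 \geq \kappa$ at once.

\begin{lemma}
\label{lemBlock}
For every $\tau \in \Bc(\lambda)$ we have $\|H_\tau\| \leq M\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $\tau = (u,\kappa)$.
By the last condition in the definition of $E_\tau$, the matrix $H_\tau$ is block diagonal with respect to the fibres of the map $g \mapsto S^{u+\kappa^\ast}\bar g$.
It suffices to bound the Hilbert-Schmidt norm of the block $H_{\tau,p}$ over a vertex $p$.

Let $\Tc$ be the set of triples $(g,g',z) \in \Gamma \times \Gamma \times V$ with
$$ \sigma(\bar g,z) = \sigma(\bar g',z) = u + \kappa \qquad \text{and} \qquad \sigma\big([\bar g,z]_u, [\bar g',z]_u\big) = \kappa + \kappa^\ast. $$
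We consider the map
$$ \pi \colon \Tc \to V, \qquad (g,g',z) \mapsto \big[[\bar g,z]_u, [\bar g',z]_u\big]_{\kappa^\ast}. $$
Both $\Tc$ and $\pi$ are defined in terms of shapes only.
Hence, $\Tc$ is stable under the diagonal action of $\Gamma$ and $\pi$ is equivariant.

Let $(g,g') \in E_\tau$ lie in the block over $p$, let $a$ and $a'$ be as above and let $z = z_\tau(g,g')$.
We have $\sigma(\bar g,a) = u$, $\sigma(a,z) = \kappa$ and $\sigma(\bar g,z) = u+\kappa$.
Thus, $a = [\bar g,z]_u$ by Lemma \ref{lemFactor}, and in the same way $a' = [\bar g',z]_u$.
It follows that $(g,g',z) \in \Tc$ and $\pi(g,g',z) = p$.
Therefore,
$$ \|H_{\tau,p}\|_{\mathrm{HS}}^2 \leq \sum_{(g,g',z) \in \pi^{-1}(p)} w_\tau(g,z)\, w_\tau(g',z). $$

The summand is $\Gamma$-invariant.
Every $\Gamma$-orbit in $\Tc$ meets $\pi^{-1}(p)$ in at most $M$ points and contains exactly one triple with first entry $1$.
Using \eqref{eqnMass}, we conclude that
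\[ \|H_{\tau,p}\|_{\mathrm{HS}}^2 \leq M \sum_{z \in V} w_\tau(1,z) \sum_{g' \in \Gamma} w_\tau(g',z) \leq M^2 \|f\|_2^4. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSquare}]
All matrices involved have non-negative entries.
The claim thus follows from Lemmas \ref{lemDominate}, \ref{lemBlock} and \ref{lemCount}.
\end{proof}

\subsection{The main inequality}

\begin{theorem}
\label{thmHaagerup}
Every $f \in \C[\Gamma]$ supported on $\Gamma_\lambda$ satisfies $\|f\|_\op \leq \sqrt M\, d(\lambda)\, \|f\|_2$.
\end{theorem}

\begin{proof}
As $\|f\|_\op \leq \| \, |f| \, \|_\op$, we may assume that $f$ is non-negative.
For $\eta \in \ell^2(\Gamma)$, the Cauchy-Schwarz inequality, Lemma \ref{lemCount} and Proposition \ref{propSquare} give
\[ \|K\eta\|_2^2 \leq d(\lambda) \sum_{c \in \Bc(\lambda)} \|K_c\eta\|_2^2 \leq M\, d(\lambda)^2\, \|f\|_2^2\, \|\eta\|_2^2. \qedhere \]
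\end{proof}

\begin{corollary}
\label{corBall}
Let $R \in \N$ and let $f \in \C[\Gamma]$ be supported on elements $g$ with $|\sigma(o,\bar g)| \leq R$.
Then $\|f\|_\op \leq \sqrt M\, (R+1)^\nu\, \|f\|_2$.
\end{corollary}

\begin{proof}
We decompose $f$ according to shapes.
By Theorem \ref{thmHaagerup} and the Cauchy-Schwarz inequality,
$$ \|f\|_\op^2 \leq M \|f\|_2^2 \sum_{|\lambda| \leq R} d(\lambda)^2. $$
There are at most $(R+1)^{n_1+2n_2}$ terms in the sum, and for each of them $d(\lambda) \leq (R+1)^{n_1+3n_2}$.
\end{proof}

Dually, we obtain the following bound for matrix coefficients.

\begin{corollary}
Let $\pi$ be a unitary representation of $\Gamma$ that is weakly contained in the regular representation.
For all unit vectors $v$ and $w$ and all $\lambda \in P^+$, we have
$$ \sum_{g \in \Gamma_\lambda} |\langle \pi(g)v,w \rangle|^2 \leq M\, d(\lambda)^2. $$
\end{corollary}

\begin{proof}
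Let $f$ be the restriction of $g \mapsto \overline{\langle \pi(g)v,w \rangle}$ to a finite subset of $\Gamma_\lambda$.
Then $\|f\|_2^2 = \langle \pi(f)v,w \rangle \leq \|f\|_\op$, and we apply Theorem \ref{thmHaagerup}.
\end{proof}

\section{Optimality and return probabilities}
\label{secAppl}

We compare Theorem \ref{thmHaagerup} with the norms of radial operators to see that both the constant and the degree are optimal.
We then apply it to random walks.

\subsection{Radial operators}

We recall the spherical harmonic analysis of \cite{Mac71}, compare \cite{CM94, Par06} for buildings that do not arise from algebraic groups.
Let $2 \leq q < \infty$ and $t = q^{-1}$.
We consider a $(q+1)$-regular tree or an $\At_2$-building of order $q$, and let $\Phi^+$ be the set of positive roots of type $A_1$ or $A_2$, respectively.
Let $A_\lambda$ be the operator on $\ell^2(V)$ whose matrix is the indicator function of the pairs of shape $\lambda$, and let $N_\lambda$ be the number of non-zero entries in each of its rows.

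The operators $A_\lambda$ generate a commutative $C^\ast$-algebra, on which the trivial Satake parameter defines a character $\chi$.
By Macdonald's formula and the Weyl dimension formula,
\begin{equation}
\label{eqnMacdonald}
N_\lambda^{-1/2} \chi(A_\lambda) = \big(W(t) W_\lambda(t)\big)^{-1/2} \sum_{I \subseteq \Phi^+} (-t)^{|I|}\, d\Big(\lambda - \sum_{\alpha \in I} \alpha\Big).
\end{equation}
Here $W(t)$ and $W_\lambda(t)$ are the Poincar\'e polynomials of the Weyl group and of the stabiliser of $\lambda$, and $d$ is regarded as a polynomial function on $P$.
For a product of such buildings, $A_\lambda$ is the tensor product of the operators of the factors, and both $N_\lambda$ and $\chi(A_\lambda)$ are multiplicative.

\begin{proposition}
\label{propOptimal}
Let us fix $n_1$, $n_2$ and $\lambda$.
The supremum of $\|f\|_\op / \|f\|_2$ over all $\Delta$ and $\Gamma$ as in Assumption \ref{assMain} with $M = 1$ and all non-zero $f \in \C[\Gamma]$ supported on $\Gamma_\lambda$ is $d(\lambda)$.
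\end{proposition}

\begin{proof}
Let $q$ be a prime power.
By \cite{CMSZ93}, there is a group of type-rotating automorphisms acting simply transitively on the vertices of an $\At_2$-building of order $q$.
The free product of $q+1$ copies of $\Z/2$ acts simply transitively on the vertices of the $(q+1)$-regular tree.
Let $\Gamma$ be the corresponding direct product and let $f$ be the indicator function of $\Gamma_\lambda$.
Then
$$ \|f\|_\op / \|f\|_2 = N_\lambda^{-1/2} \|A_\lambda\| \geq N_\lambda^{-1/2} \chi(A_\lambda). $$
By \eqref{eqnMacdonald}, the right hand side tends to $d(\lambda)$ as $q \to \infty$.
The upper bound is Theorem \ref{thmHaagerup}.
\end{proof}

\subsection{The degree of rapid decay}

\begin{theorem}
\label{thmDegree}
In the situation of Assumption \ref{assMain}, assume that all factors of $\Delta$ are thick and locally finite, that the trees among them are regular, and that $\Gamma$ acts cocompactly.
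Let $C(R)$ be the supremum of $\|f\|_\op / \|f\|_2$ over all non-zero $f$ supported in the word ball of radius $R$.
Then $C(R)/(1+R)^\nu$ is bounded above and below by positive constants.
\end{theorem}

\begin{proof}
The orbit map is a quasi-isometry, so the upper bound follows from Corollary \ref{corBall}.

For the lower bound, we consider the operator $F = \sum_\lambda N_\lambda^{-1/2} A_\lambda$, where $\lambda$ runs over the $(R+1)^\ell$ weights with all coordinates in $[R,2R]$.
Every row of $F$ has $\ell^2$-norm $(R+1)^{\ell/2}$.
For these weights, the sum in \eqref{eqnMacdonald} equals $(1-t)^{|\Phi^+|} d(\lambda)(1 + O(R^{-1}))$ in each factor.
Hence, there is a constant $c > 0$ such that for large $R$
\begin{equation}
\label{eqnLower}
\|F\| \geq \chi(F) \geq c\, R^{\ell + n_1 + 3n_2} = c\, R^{\nu + \ell/2}.
\end{equation}

Let $o_1, \ldots, o_s$ be representatives of the $\Gamma$-orbits on $V$, and let $M_i$ be the order of the stabiliser of $o_i$.
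Pullback along the orbit map, multiplied by $M_i^{-1/2}$, embeds $\ell^2(\Gamma o_i)$ isometrically into $\ell^2(\Gamma)$.
Under these embeddings, the block of $F$ indexed by $\Gamma o_i \times \Gamma o_j$ is a compression of the matrix $(g,g') \mapsto f_{ij}(g^{-1}g')$, where
$$ f_{ij}(g) = (M_iM_j)^{-1/2} F(o_i,go_j). $$
We have $\|f_{ij}\|_2 \leq (R+1)^{\ell/2}$, and $f_{ij}$ is supported in the word ball of radius $DR$ for a constant $D$ independent of $R$.
It follows that $\|F\| \leq s^2\, C(DR)\, (R+1)^{\ell/2}$.
As $C(R)$ is non-decreasing and at least $1$, the claim follows from \eqref{eqnLower}.
\end{proof}

\subsection{Return probabilities}

Let $\Gamma$ again be any group as in Assumption \ref{assMain}.
Let $\mu$ be a symmetric finitely supported probability measure on $\Gamma$ and let $\rho = \|\mu\|_\op$.
We fix an integer $r \geq 1$ such that $|\sigma(o,\bar g)| \leq r$ on the support of $\mu$, and denote by $K$ the self-adjoint operator $\eta \mapsto \eta \ast \mu$.

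We first show that the norm of $K$ is almost attained on a ball, with an error that is quadratic in the inverse of the radius.
The sets to which we localise are of the kind used in \cite{LS05} to bound the Nagata dimension of Euclidean buildings.

\begin{lemma}
\label{lemLocalise}
Let $C_1 = 1 + 2\ell^2r^2$ and let $L$ be a positive integer with $L^2 > C_1$.
There is a non-negative $\zeta \in \C[\Gamma]$ with $\|\zeta\|_2 = 1$, supported on elements $g$ with $|\sigma(o,\bar g)| \leq 2\ell(2L+r)$, such that
$$ \langle K\zeta,\zeta \rangle \geq \rho\,(1 - C_1L^{-2}). $$
\end{lemma}

\begin{proof}
Let $\sigma(x,y) = \lambda$ and $c(x,y) = (u,\kappa)$.
By Proposition \ref{propNormal},
\begin{equation}
\label{eqnMerge}
S^\beta x = S^{\beta'} y \qquad \text{for } \beta = u + \kappa^\ast \text{ and } \beta' = (\lambda - u - \kappa)^\ast + \kappa.
\end{equation}
Note that $|\beta|, |\beta'| \leq |\lambda|$.

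In particular, for every $x \in V$ there are $\alpha, \alpha' \in P^+$ with $S^\alpha x = S^{\alpha'}o$.
We set $h(x) = \alpha' - \alpha \in P$.
This is independent of the choices, because the shifts commute and $\alpha \mapsto S^\alpha o$ is injective.
We have $h(S^\alpha x) = h(x) + \alpha$.
By \eqref{eqnMerge}, all coordinates of $h(x) - h(y)$ have absolute value at most $|\sigma(x,y)|$.

Let $\varphi$ be the function $s \mapsto \prod_i \max(L - |s_i|, 0)$ on $P = \Z^\ell$, normalised so that $\|\varphi\|_2 = 1$.
A translation by a basis vector moves $\varphi$ by at most $\sqrt3/L$ in $\ell^2(P)$.
Hence, whenever $|\sigma(x,y)| \leq r$,
\begin{equation}
\label{eqnOverlap}
\sum_{s \in P} \varphi(h(x) - s)\, \varphi(h(y) - s) \geq 1 - 2\ell^2r^2L^{-2}.
\end{equation}

As $K$ is self-adjoint with non-negative entries, there is a non-negative finitely supported unit vector $\eta$ with $\langle K\eta,\eta \rangle \geq \rho(1 - L^{-2})$.
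We set $\eta_s(g) = \eta(g)\varphi(h(\bar g) - s)$.
Then $\sum_s \|\eta_s\|_2^2 = 1$, and \eqref{eqnOverlap} gives
\begin{equation}
\label{eqnAverage}
\sum_{s \in P} \langle K\eta_s,\eta_s \rangle \geq \rho\,(1 - C_1L^{-2}).
\end{equation}

We now split each $\eta_s$ further.
Let $\mathbf 1 = (1,\ldots,1) \in P$.
For $g$ in the support of $\eta_s$, we set
$$ \alpha_s(g) = s + (L+r)\mathbf 1 - h(\bar g) \qquad \text{and} \qquad p_s(g) = S^{\alpha_s(g)} \bar g. $$
All coordinates of $\alpha_s(g)$ lie in $[r, 2L+r]$.
Let $g$ and $g'$ lie in the support of $\eta_s$ with $\mu(g^{-1}g') \neq 0$, and let $\beta$ and $\beta'$ be as in \eqref{eqnMerge} for the pair $(\bar g,\bar g')$.
Then $h(\bar g) + \beta = h(\bar g') + \beta'$, so that $\alpha_s(g) - \beta = \alpha_s(g') - \beta' \in P^+$.
Thus, $p_s(g) = p_s(g')$.

It follows that both $\|\eta_s\|_2^2$ and $\langle K\eta_s,\eta_s \rangle$ are the sums of the corresponding quantities for the restrictions of $\eta_s$ to the fibres of $p_s$.
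By \eqref{eqnAverage}, one of these restrictions, for some $s$, satisfies the required inequality after normalisation.
The image of its support in $V$ lies within distance $\ell(2L+r)$ of a single vertex.
As $K$ commutes with left translations, we may translate this function so that its support contains $1$.
\end{proof}

\begin{theorem}
\label{thmReturn}
There is a constant $c > 0$, depending only on $n_1$ and $n_2$, such that for all $N \geq 1$
$$ \mu^{\ast 2N}(1) \geq \frac{c}{M}\, \frac{\rho^{2N}}{(r^2N)^{\nu}}. $$
\end{theorem}

\begin{proof}
We apply Lemma \ref{lemLocalise} with $L = \lceil \sqrt{2C_1N} \rceil$ and set $R = 2\ell(2L+r)$.
By Jensen's inequality for the spectral measure of $\zeta$,
$$ \|\zeta \ast \mu^{\ast N}\|_2^2 = \langle K^{2N}\zeta,\zeta \rangle \geq \langle K\zeta,\zeta \rangle^{2N} \geq \rho^{2N} \Big(1 - \frac1{2N}\Big)^{2N} \geq \frac{\rho^{2N}}{4}. $$
On the other hand, $\|\mu^{\ast N}\|_2^2 = \mu^{\ast 2N}(1)$ as $\mu$ is symmetric.
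Corollary \ref{corBall} applied to $\zeta$ therefore gives
$$ \|\zeta \ast \mu^{\ast N}\|_2^2 \leq \|\zeta\|_\op^2\, \|\mu^{\ast N}\|_2^2 \leq M (R+1)^{2\nu} \mu^{\ast 2N}(1). $$
The claim follows, since $(R+1)^2 \leq C r^2 N$ for a constant $C$ depending only on $\ell$.
\end{proof}

\begin{thebibliography}{CMSZ93}

\bibitem[AB08]{AB08}
P. Abramenko and K. S. Brown, \emph{Buildings. Theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BBP26]{BBP26}
A. Bendikov, A. Boyer and Ch. Pittet, \emph{Asymptotic Schur orthogonality for lattices}, arXiv:2610.04330.

\bibitem[BN26]{BN26}
A. Boyer and T. Nguyen, \emph{Property RD for $\widetilde A_2$ groups and boundary representations}, arXiv:2610.26506.

\bibitem[Cha03]{Cha03}
I. Chatterji, \emph{Property (RD) for cocompact lattices in a finite product of rank one Lie groups with some rank two Lie groups}, Geom. Dedicata 96 (2003).

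\bibitem[CM94]{CM94}
D. I. Cartwright and W. M{\l}otkowski, \emph{Harmonic analysis for groups acting on triangle buildings}, J. Austral. Math. Soc. Ser. A 56 (1994).

\bibitem[CMSZ93]{CMSZ93}
D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I}, Geom. Dedicata 47 (1993).

\bibitem[CPS07]{CPS07}
I. Chatterji, Ch. Pittet and L. Saloff-Coste, \emph{Connected Lie groups and property RD}, Duke Math. J. 137 (2007).

\bibitem[CW04]{CW04}
D. I. Cartwright and W. Woess, \emph{Isotropic random walks in a building of type $\widetilde A_d$}, Math. Z. 247 (2004).

\bibitem[Haa79]{Haa79}
U. Haagerup, \emph{An example of a non nuclear $C^\ast$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).

\bibitem[Jol90]{Jol90}
P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^\ast$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990).

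\bibitem[Laf00]{Laf00}
V. Lafforgue, \emph{A proof of property (RD) for cocompact lattices of $\mathrm{SL}(3,\mathbb R)$ and $\mathrm{SL}(3,\mathbb C)$}, J. Lie Theory 10 (2000).

\bibitem[Laf02]{Laf02}
V. Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum-Connes}, Invent. Math. 149 (2002).

\bibitem[LS05]{LS05}
U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no. 58.

\bibitem[Mac71]{Mac71}
I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publications of the Ramanujan Institute 2, Madras, 1971.

\bibitem[MTY26]{MTY26}
Q. Ma, S. Tiwari and G. Yu, \emph{Decay rate and the Baum-Connes conjecture for high rank cocompact lattices}, arXiv:2612.24252.

\bibitem[Nic10]{Nic10}
B. Nica, \emph{On the degree of rapid decay}, Proc. Amer. Math. Soc. 138 (2010).

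\bibitem[Par06]{Par06}
J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. 253 (2006).

\bibitem[RRS98]{RRS98}
J. Ramagge, G. Robertson and T. Steger, \emph{A Haagerup inequality for $\widetilde A_1 \times \widetilde A_1$ and $\widetilde A_2$ buildings}, Geom. Funct. Anal. 8 (1998).

\bibitem[Val02]{Val02}
A. Valette, \emph{Introduction to the Baum-Connes conjecture}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
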